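\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ini}{\mathrm{in}}

\title{A Sharp Field Threshold for Stability, Inviscid Damping, and Scattering\\ of Monotone Shear Flows in 2D Ideal MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

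\begin{document}
\maketitle

\begin{abstract}
We consider the 2D ideal incompressible magnetohydrodynamic equations on $\T\times\R$, linearized at a shear flow $(U(y),0)$ with $0<m\le U'\le M$ in a uniform magnetic field $(\beta,0)$. No smallness or decay of $U''$ is assumed. We show that all finite-energy perturbations with zero horizontal average stay bounded if and only if a scalar dispersion function is bounded away from zero for finitely many horizontal modes. In that case the solutions scatter to two Alfv\'en profiles, and scattering is asymptotically complete. If $U''$ is bounded, the same condition is equivalent to the sharp rates $1$, $\langle t\rangle^{-1}$, $\langle t\rangle$ for the horizontal components, the vertical components, and the vorticity and current of $H^1$ perturbations. We also find the exact field strength that stabilizes the whole class: for $m<M$, every such flow is stable if and only if $|\beta|>\kappa_*M$, where $\kappa_*\approx0.636$ is an explicit constant. Below this value there are smooth flows with growing modes, and at this value there are smooth flows with algebraic growth.
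\end{abstract}

\section{Introduction}

An inviscid, perfectly conducting, incompressible fluid on $\T_x\times\R_y$, with $\T=\R/2\pi\mathbb Z$, obeys the ideal magnetohydrodynamic (MHD) equations
\[
\partial_t\widetilde v+\widetilde v\cdot\nabla\widetilde v+\nabla\widetilde p=\widetilde b\cdot\nabla\widetilde b,\qquad
\partial_t\widetilde b+\widetilde v\cdot\nabla\widetilde b=\widetilde b\cdot\nabla\widetilde v,\qquad
\nabla\cdot\widetilde v=\nabla\cdot\widetilde b=0 .
\]
Any shear flow $\widetilde v=(U(y),0)$, together with a uniform field $\widetilde b=(\beta,0)$, is stationary. To first order, a perturbation $(v,b)$ of this state satisfies
\begin{equation}\label{eq:linear}
\begin{dcases}
\partial_tv+U\partial_xv+U'v_2e_1+\nabla p=\beta\partial_xb,\\
\partial_tb+U\partial_xb-U'b_2e_1=\beta\partial_xv,\\
\nabla\cdot v=\nabla\cdot b=0,
\end{dcases}
\end{equation}
with $e_1=(1,0)$. We ask for which monotone profiles the solutions of \eqref{eq:linear} remain bounded in $L^2$, and how they then behave for large times.

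Normal-mode studies show that a parallel field can act in either direction. Kent \cite{Kent} found monotone channel flows that a uniform field destabilizes, and Chen--Morrison \cite{CM} gave an instability criterion for antisymmetric shears. Hughes--Tobias \cite{HT} proved semicircle theorems and sufficient conditions for spectral stability. Wang--Gilbert--Mason \cite{WGM} analyzed an instability produced by two nearby Alfv\'en critical levels.

For the Couette flow $U=y$, Knobel \cite{Knobel} proved long-time nonlinear stability in Gevrey classes, with linear growth of the vorticity and current. Liang--Wu--Zhai \cite{LWZ} obtained linear damping and growth estimates for $|\beta|>1/2$. Equilibria with a sheared magnetic field are treated in \cite{ZZZ,RWZ,LMZZ}. The closest result to ours is due to Li \cite{Li}. Assuming that $U'$ lies between two positive constants and that
\begin{equation}\label{eq:slow}
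\|U''\|_{W^{n,\infty}}\le\epsilon
\end{equation}
with $n$ large and $\epsilon$ small, Li proved sharp time rates and scattering for $H^2$ data, and asymptotic completeness. The proof uses a pseudodifferential energy related to that of \cite{LZZ}, and \eqref{eq:slow} serves to absorb commutators. For the Euler equations, by contrast, linear damping near monotone shears is known under spectral hypotheses that involve no smallness \cite{WZZ1,Jia,GNRS,WZZhu}.

In this paper we remove \eqref{eq:slow}. We replace it by a condition that is necessary and sufficient, and we determine exactly when no condition is needed. For $0<m\le M$ let
\[
\cU(m,M)=\{U:\R\to\R\ \text{Lipschitz}:\ m\le U'\le M\ \text{a.e.}\}.
\]
Let $L^2_{\neq}$ be the space of $L^2(\T\times\R)$ functions with zero $x$-average, and let $\mathcal H$ be the space of pairs $(v,b)$ of divergence-free fields with components in $L^2_{\neq}$. The vorticity and current are $\omega=\nabla^\perp\cdot v$ and $j=\nabla^\perp\cdot b$, where $\nabla^\perp=(-\partial_y,\partial_x)$.

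We first define the critical constant. For $\kappa>0$ let $\phi_\kappa$ be the solution of
\begin{equation}\label{eq:spheroidal}
\big((1-u^2)\phi'\big)'=\kappa^2(1-u^2)\phi,\qquad -1<u<1,
\end{equation}
that is regular at $u=-1$ with $\phi_\kappa(-1)=1$. Put
\[
\Gamma(\kappa)=\lim_{u\to1}(1-u^2)\phi_\kappa'(u)=\tfrac43\kappa^2+\tfrac{76}{135}\kappa^4+\cdots .
\]
All coefficients of this series are positive, so there is a unique $\kappa_*>0$ with
\[
\Gamma(\kappa_*)=2/\pi .
\]
We check in Section \ref{sec:lemmas} that $0.6<\kappa_*<0.64$. Numerically, $\kappa_*\approx0.636$.

Next we define the dispersion function. The magnetic potential of a normal mode proportional to $e^{ik(x-ct)}$ solves
\begin{equation}\label{eq:mode}
(H\xi')'=k^2H\xi,\qquad H=(U-c)^2-\beta^2 .
\end{equation}
For $k\ge1$ and $c\in\Cp=\{\im c>0\}$, set $y_c=U^{-1}(\re c)$. By Lemma \ref{lem:fredholm}, exactly one $\xi\in H^1(\R)$ with $\xi(y_c)=1$ solves \eqref{eq:mode} on both sides of $y_c$. We set
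\[
D_k(c)=\xi'(y_c-)-\xi'(y_c+).
\]
The zeros of $D_k$ are the phase speeds of the growing modes. Our spectral condition is
\begin{equation}\label{S}\tag{S}
\inf_{c\in\Cp}|D_k(c)|>0\qquad\text{for every integer }k\text{ with }1\le k\le\kappa_*M/|\beta| .
\end{equation}

\begin{theorem}[Stability and inviscid damping]\label{thm:stability}
Let $\beta\neq0$ and $U\in\cU(m,M)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{S} holds.
\item[(ii)] Every solution of \eqref{eq:linear} with data in $\mathcal H$ is bounded in $L^2$ for $t\ge0$.
\end{enumerate}
When they hold, there is $C$ such that, for all data in $\mathcal H$ and all $t\in\R$,
\begin{equation}\label{eq:energy}
C^{-1}\|(v_\ini,b_\ini)\|_{L^2}\le\|(v,b)(t)\|_{L^2}\le C\|(v_\ini,b_\ini)\|_{L^2}.
\end{equation}
If $U''\in L^\infty$, they are also equivalent to the following statement.
\begin{enumerate}
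\item[(iii)] For every nonzero datum in $\mathcal H\cap H^1$ there are $c_\ini,C_\ini>0$ such that, for all $t\geq0$,
\[
\begin{alignedat}{2}
c_\ini&\le\|(v_1,b_1)(t)\|_{L^2}&&\le C_\ini,\\
c_\ini\langle t\rangle^{-1}&\le\|(v_2,b_2)(t)\|_{L^2}&&\le C_\ini\langle t\rangle^{-1},\\
c_\ini\langle t\rangle&\le\|(\omega,j)(t)\|_{L^2}&&\le C_\ini\langle t\rangle .
\end{alignedat}
\]
\end{enumerate}
One can then take $C_\ini=C\|(v_\ini,b_\ini)\|_{H^1}$.
\end{theorem}

The space $H^1$ is the largest in which the last line of (iii) makes sense. Condition \eqref{S} is empty when $|\beta|>\kappa_*M$, and this range cannot be enlarged.

\begin{theorem}[The sharp field threshold]\label{thm:threshold}
Let $0<m\le M$ and $\beta\ne0$.
\begin{enumerate}
\item[(a)] If $|\beta|>\kappa_*M$, then \eqref{eq:energy} holds for every $U\in\cU(m,M)$, with $C$ depending only on $m,M,\beta$.
\item[(b)] If $|\beta|=\kappa_*M$, no $U\in\cU(m,M)$ has a growing mode. However, if $m<M$, there are a smooth $U\in\cU(m,M)$ and data in $\mathcal H\cap H^\infty$ with $\limsup_{t\to\infty}t^{-1/2}\|b(t)\|_{L^2}>0$.
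\item[(c)] If $|\beta|<\kappa_*M$ and $m<M$, some smooth $U\in\cU(m,M)$ has a growing mode.
\end{enumerate}
The profiles in (b) and (c) satisfy $U'=M$ outside a compact set.
\end{theorem}

The threshold does not depend on $m$. Thus the stability of the Couette flow survives small $L^\infty$ perturbations of $U'$ when $|\beta|>\kappa_*$, and does not when $|\beta|\le\kappa_*$. Part (b) also shows that the absence of growing modes cannot replace \eqref{S}. The example $U'=\lambda(1+\frac12\tanh(y/\ell))$, treated in \cite{Li} for large $\ell$, is covered for every $\ell>0$ once $|\beta|\ge0.96\lambda$.

To describe scattering we use the amplitudes of \cite{Li}. Writing $f_k$ for the $k$th Fourier coefficient of $f$ in $x$, they are defined by
\[
F_{\pm,k}(t)=e^{ik(U\mp\beta)t}(k^2-\partial_y^2)^{-1/2}(\omega\pm j)_k(t),\qquad k\ne0 .
\]

\begin{theorem}[Scattering and leading asymptotics]\label{thm:scattering}
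Let $\beta\ne0$ and $U\in\cU(m,M)$, and assume \eqref{S} and $U''\in L^\infty$. For data in $\mathcal H\cap H^1$ there are $F_{\pm,\infty}\in L^2_{\neq}\cap H^1$ with
\[
\|F_\pm(t)-F_{\pm,\infty}\|_{L^2}\le C\langle t\rangle^{-1}\|(v_\ini,b_\ini)\|_{H^1},\qquad t\ge0 .
\]
As $t\to\infty$, with remainders measured in $\ell^2_kL^2_y$,
\begin{align*}
(v_1\pm b_1)_k&=-i\sgn(k)\,e^{-ik(U\mp\beta)t}F_{\pm,\infty,k}+O(t^{-1}),\\
(v_2\pm b_2)_k&=-\frac{i\sgn(k)}{U't}\,e^{-ik(U\mp\beta)t}F_{\pm,\infty,k}+o(t^{-1}),\\
(\omega\pm j)_k&=|k|U't\,e^{-ik(U\mp\beta)t}F_{\pm,\infty,k}+O(1).
\end{align*}
\end{theorem}

The last remainder improves the $o(t)$ of \cite{Li}. The next theorem needs no information on $U''$.

\begin{theorem}[Asymptotic completeness]\label{thm:completeness}
Let $\beta\ne0$ and $U\in\cU(m,M)$, and assume \eqref{S}. For all data in $\mathcal H$, the limits $F_{\pm,\infty}=\lim_{t\to\infty}F_\pm(t)$ exist in $L^2$, and $\|(v_2,b_2)(t)\|_{L^2}\to0$. The map $(v_\ini,b_\ini)\mapsto(F_{+,\infty},F_{-,\infty})$ is a bounded isomorphism of $\mathcal H$ onto $L^2_{\neq}\times L^2_{\neq}$.
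\end{theorem}

Finally, for profiles of bounded curvature, \eqref{S} takes a classical form, and it follows from \eqref{eq:slow} with $n=0$. In particular the theorems above contain those of \cite{Li}.

\begin{proposition}\label{prop:classical}
Let $\beta\ne0$, $U\in\cU(m,M)$ and $U''\in L^\infty$. Each $D_k$ extends continuously to $\{\im c\ge0\}$. If $U'$ has limits at $\pm\infty$, then \eqref{S} holds if and only if these extensions have no zeros for $1\le k\le\kappa_*M/|\beta|$. Moreover, there is $\epsilon=\epsilon(m,M,\beta)>0$ such that $\|U''\|_{L^\infty}\le\epsilon$ implies \eqref{S}.
\end{proposition}

The proofs begin by rewriting each horizontal mode as a Klein--Gordon type equation $(\partial_t+iA)^2f+(\beta^2-T^2)f=0$, with $A$ self-adjoint and $T$ bounded. This is a projected form of the displacement equation of Frieman--Rotenberg \cite{FR}, and the change of unknown is analogous to the corrected velocity of \cite{Knobel,Li}. Kato's theory of smooth perturbations \cite{Kato} then reduces stability to a resolvent bound for \eqref{eq:mode}. We prove that bound by compactness, a method used for the Rayleigh equation in \cite{WZZ2}. The constant $\kappa_*$ comes from a flux balance. A neutral mode must carry a flux between its two critical points $U=c\pm\beta$. Absorption at these points bounds the flux from below, and the equation between them bounds it from above. The two bounds are incompatible when $|k\beta|>\kappa_*M$. For the time rates we combine space-time estimates with a commuting vector field, following the strategy of Wei--Zhang--Zhu \cite{WZZhu}. The counterexamples modify the Couette flow on fine scales, in the spirit of Lin--Zeng \cite{LZ}.

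We write $\langle y\rangle=(1+y^2)^{1/2}$, $\partial=\partial_y$, $\Lambda=(1-\partial^2)^{1/2}$, and $\sigma=\im c$. An unlabelled norm is the $L^2_y$ norm or the associated operator norm, and $L^p_t$ stands for $L^p_tL^2_y$. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ when both $X\lesssim Y$ and $Y\lesssim X$.

Section \ref{sec2} contains the change of unknowns and the resolvent estimate. Theorem \ref{thm:stability} and Theorem \ref{thm:threshold}(a) are proved in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} treat scattering and completeness. Section \ref{sec6} gives the counterexamples and the proof of Proposition \ref{prop:classical}.

\section{The transformed system and the basic resolvent estimate}\label{sec2}

\subsection{Reduction to one mode}

By complex conjugation and the symmetry $(b,\beta)\mapsto(-b,-\beta)$, we may take $k\ge1$ and $\beta>0$. The substitution $y\mapsto y/k$ turns mode $k$ of \eqref{eq:linear} into mode $1$, with $(U,\beta)$ replaced by
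\begin{equation}\label{eq:scaling}
\big(kU(\cdot/k),\ k\beta\big).
\end{equation}
This preserves $\cU(m,M)$ and does not increase $\|U''\|_{L^\infty}$. It also turns $D_k(c)$ into $kD_1(kc)$. We therefore take $k=1$ and write $D=D_1$, except when we sum over modes.

Write $v=(-\psi',i\psi)$ and $b=(-\varphi',i\varphi)$, so that $\omega=-\Lambda^2\psi$ and $j=-\Lambda^2\varphi$. The curl of the first equation in \eqref{eq:linear} and the second component of the second equation give
\begin{equation}\label{eq:potentials}
(\partial_t+iU)\psi+2i\Lambda^{-2}(U'\psi)'=i\beta\varphi,\qquad(\partial_t+iU)\varphi=i\beta\psi .
\end{equation}

\subsection{Corrected variables}

Let $G=(1+\partial)^{-1}$, so that $G^*=(1-\partial)^{-1}$ and $\|Gg\|=\|G^*g\|=\|g\|_{H^{-1}}$. Define
\[
T=G^*U'G,\qquad A=U+T,\qquad B=\partial T,\qquad W=U'\Lambda^{-2}U' .
\]
The operators $G,G^*,T,B,W$ are bounded and preserve polynomially weighted $L^2$ spaces. Also, $A$ is self-adjoint on the domain of $U$, and
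\begin{equation}\label{eq:basic}
T^2=G^*WG,\qquad\|W\|\le M^2,\qquad\|Bg\|\le M\|Gg\| .
\end{equation}
We associate with \eqref{eq:mode} the operators
\[
\cL_c=-\partial H\partial+H,\qquad\mathcal A_c=-\partial(U-c)\partial+(U-c).
\]

\begin{lemma}\label{lem:algebra}
On functions $g$ with $\langle y\rangle^2g\in L^2$,
\begin{equation}\label{eq:algebra}
B^2+[A,B]=-T^2,\qquad G^*\mathcal A_cG=A-c,\qquad G^*\cL_cG=(A-c)^2+T^2-\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $E=U'G$. Since $G^*\partial=G^*-1$, we have $B=T-E$. We also have $[U,G]=GU'G$, $[U,G^*]=-G^*U'G^*$ and $G+G^*=2GG^*$. These give
\[
[U,E]=E^2,\qquad G^*U'G^*E=2T^2-TE,\qquad[U,T]=2TE-2T^2 .
\]
Hence $[A,B]=TE+ET-E^2-2T^2=-B^2-T^2$.

For any locally Lipschitz $h$ we have $-\partial h\partial+h=(1-\partial)h(1+\partial)+h'$. Taking $h=V:=U-c$ gives the second identity. Taking $h=H$ gives $G^*\cL_cG=H+2G^*VE$, and
\[
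2G^*VE=2VT+2G^*U'G^*E=2VT-[U,T]+2T^2=VT+TV+2T^2 .
\]
This is the third identity.
\end{proof}

Set $q=(1+\partial)\psi$ and $f=(1+\partial)\varphi$, so that $\|q\|=\|v\|$ and $\|f\|=\|b\|$. Then \eqref{eq:potentials} reads
\[
\partial_tq+i(A+B)q=i\beta f,\qquad\partial_tf+i(A-B)f=i\beta q .
\]
With $\widetilde q=q+\beta^{-1}Bf$, the first identity in \eqref{eq:algebra} gives
\[
(\partial_t+iA)f=i\beta\widetilde q,\qquad(\partial_t+iA)\widetilde q=i\beta f-i\beta^{-1}T^2f .
\]
Our unknown is $\Theta=(\Theta_+,\Theta_-)$, where $\Theta_\pm=\widetilde q\pm f$. It satisfies
\begin{equation}\label{eq:Theta}
\big(\partial_t+i(A\mp\beta)\big)\Theta_\pm=-i\beta^{-1}T^2f,\qquad f=\tfrac12(\Theta_+-\Theta_-).
\end{equation}
We write this as $(\partial_t+iL)\Theta=0$, with
\[
L=L_0+\cV,\qquad L_0=\diag(U-\beta,U+\beta),\qquad\cV=T+\frac{1}{2\beta}\begin{pmatrix}1&-1\\1&-1\end{pmatrix}T^2=G^*KG ,
\]
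where $K$ is bounded. As a bounded perturbation of $L_0$, the operator $L$ generates a group $e^{-itL}$, and the computation above extends to all $L^2$ data by density. By \eqref{eq:basic},
\begin{equation}\label{eq:equiv}
\|\Theta\|\approx\|(v,b)\|,\qquad\|G\Theta\|\approx\|(v_2,b_2)\|,\qquad\|\Theta\|_{H^1}\approx\|(\omega,j)\|\ \text{ if }U''\in L^\infty .
\end{equation}
The constants depend on $\beta$ only through a lower bound.

\subsection{The basic resolvent estimate}

For an interval $I$ let $X(I)=\{\xi:\langle y\rangle^2\xi\in H^2(I)\}$, and put $X=X(\R)$.

\begin{lemma}\label{lem:fredholm}
Let $c\in\Cp$.
\begin{enumerate}
\item[(a)] If $I$ is one of the two half-lines with endpoint $y_c$, then $\xi\mapsto(\cL_c\xi,\xi(y_c))$ is a bijection of $X(I)$ onto $L^2(I)\times\mathbb C$. Every $H^1$ solution of $\cL_c\xi=0$ on $I$ lies in $X(I)$. We denote by $\xi_c$ the function that defines $D(c)$.
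\item[(b)] $\cL_c:X\to L^2$ is Fredholm of index zero, and it is invertible if and only if $D(c)\ne0$. Moreover,
\begin{equation}\label{eq:green}
\int_\R\xi_c\,\cL_cw\,dy=-(\sigma^2+\beta^2)D(c)\,w(y_c),\qquad w\in X .
\end{equation}
\item[(c)] If $\sigma\ge2M$, then $\re D(c)\ge1$ and $\|\cL_c^{-1}\|\le2\sigma^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cL_c(\langle y\rangle^{-2}w)=H\langle y\rangle^{-2}(\Lambda^2w+\mu_1w'+\mu_0w)$, where $\mu_0,\mu_1$ are bounded and vanish at infinity. The factor $|H|\langle y\rangle^{-2}$ is bounded above and below. So both maps are Fredholm of index zero.

If $\cL_c\xi=0$ on $I$ and $\xi(y_c)=0$, then $\int_IH(|\xi'|^2+|\xi|^2)=0$. Since $\im H=-2\sigma(U-\re c)$ has one sign on $I$, we get $\xi=0$. An $H^1$ solution satisfies $\Lambda^2\xi=(H'/H)\xi'$ with $H'/H=O(\langle y\rangle^{-1})$, and using this twice gives $\xi\in X(I)$. This proves (a). It follows that the kernel of $\cL_c$ consists of the multiples of $\xi_c$ that lie in $H^2$. Integration by parts gives \eqref{eq:green}.

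For (c), note that $|H|\ge\sigma^2$ and $|H'/H|\le2M/\sigma\le1$. Testing $H^{-1}\cL_c=\Lambda^2-(H'/H)\partial$ gives $\frac12\|w\|_{H^1}^2\le\sigma^{-2}\|\cL_cw\|\|w\|$ for $w\in X$. In the same way, $\re D(c)\ge\frac12\|\xi_c\|_{H^1}^2\ge|\xi_c(y_c)|^2=1$.
\end{proof}

Define
\[
\cB_c=G\big((A-c)^2-\beta^2\big)^{-1}G^*=\frac1{2\beta}G\big[(A-c-\beta)^{-1}-(A-c+\beta)^{-1}\big]G^* .
\]
By \eqref{eq:algebra}, this is the inverse of $\cL_c-W:X\to L^2$. Hence $\cL_c\cB_c=1+W\cB_c$, so $\cL_c$ and $1+W\cB_c$ are invertible together, and then
\begin{equation}\label{eq:BS}
\cL_c^{-1}=\cB_c(1+W\cB_c)^{-1},\qquad(1+W\cB_c)^{-1}=1-W\cL_c^{-1},\qquad(1+\cB_cW)^{-1}=1-\cL_c^{-1}W .
\end{equation}
Let $\mathsf R=\sup_{c\in\Cp}\|\cL_c^{-1}\|_{L^2\to L^2}$, with $\mathsf R=\infty$ if some $\cL_c$ is not invertible.

\begin{proposition}[Basic resolvent estimate]\label{prop:resolvent}
Let $U\in\cU(m,M)$.
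\begin{enumerate}
\item[(a)] $\|G(A-c)^{-1}G^*\|\le C_A$ for all $c\notin\R$, where $C_A$ depends only on $m,M$.
\item[(b)] If $\inf_{\Cp}|D|>0$, then $\mathsf R<\infty$.
\item[(c)] If $\beta\ge\beta_0>\kappa_*M$, then $\mathsf R\le C(m,M,\beta_0)$.
\end{enumerate}
\end{proposition}

\subsection{Technical lemmas}\label{sec:lemmas}

Replacing $U$ by $U(\cdot+y_c)-\re c$, we can always arrange that $U(0)=0$ and $c=i\sigma$. We then define $y_\pm$ by $U(y_\pm)=\pm\beta$. The first lemma describes limits of approximate solutions.

\begin{lemma}[Compactness]\label{lem:compact}
Let $U_n\in\cU(m,M)$ with $U_n(0)=0$, let $\beta_n\to\beta>0$, and let $0<\sigma_n\to\sigma\in[0,\infty)$. Consider either of the following cases:
\begin{enumerate}
\item[(1)] $H_n=U_n-i\sigma_n$, $I=\R$, and $\langle y\rangle\xi_n\in H^2(\R)$;
\item[(2)] $H_n=(U_n-i\sigma_n)^2-\beta_n^2$, $I\in\{\R,\R_+,\R_-\}$, and $\xi_n\in X(I)$.
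\end{enumerate}
Put $P_n=H_n\xi_n'$. Suppose that $\xi_n$ is bounded in $L^2(I)$ and that $g_n=-P_n'+H_n\xi_n\to0$ in $L^2(I)$. Then the following hold along a subsequence.

The functions $U_n$ and $H_n$ converge locally uniformly to some $U$ and $H$; let $\Sigma$ be the zero set of $H$. We have $\xi_n\to\xi$ in $L^2(I)$ and locally uniformly on $\overline I\setminus\Sigma$. The sequence $P_n$ is bounded in $H^1(I)$ and converges to some $P$ locally uniformly on $\overline I$. Off $\Sigma$ we have $H\xi'=P$ and $P'=H\xi$, and $\xi$ grows at most logarithmically at $\Sigma$.

If $\sigma=0$, $P=0$ on $\Sigma\cap I$, and (when $I=\R_\pm$) $\xi(0)=0$, then $\xi=0$.
\end{lemma}

\begin{proof}
Choose $R$ with $|H_n'|\le|H_n|/2$ for $|y|\ge R$. Let $\chi$ be a cutoff equal to $0$ for $|y|\le R$ and to $1$ for $|y|\ge R+1$. Multiplying the equation by $\chi^2\overline{H_n\xi_n}$ and integrating by parts gives
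\[
\|\chi P_n\|^2+\|\chi H_n\xi_n\|^2\lesssim\|g_n\|^2+\|\chi'H_n\xi_n\|^2\lesssim1 .
\]
Hence $H_n\xi_n$ and $P_n'$ are bounded in $L^2(I)$, and $P_n$ is bounded in $H^1(I)$.

Let $d_n(y)$ be the distance from $y$ to $\{0\}$ in case (1), and to $U_n^{-1}(\{\pm\beta_n\})$ in case (2). On bounded sets $|H_n|\gtrsim d_n$, so $|\xi_n'|\lesssim1/d_n$. Each component of $I\cap\{d_n>0\}$ has length bounded below, and $\xi_n$ is bounded in $L^2$. Therefore $|\xi_n|\lesssim1+|\log d_n|$ on bounded sets. Together with the bound on $H_n\xi_n$, which controls the tails, the Arzel\`a--Ascoli theorem gives all the convergence statements.

For the last assertion, $H$ is real and of one sign on each component of $I\setminus\Sigma$, and $(P\bar\xi)'=H(|\xi'|^2+|\xi|^2)$ there. At distance $d$ from a point of $\Sigma$ we have $P\bar\xi=O(d^{1/2}|\log d|)$. Also $P\bar\xi\in L^1$, so it tends to zero along sequences going to infinity. Integration over each component gives $\xi=0$.
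\end{proof}

In case (2) we also have a flux identity. If $\R_\pm\subset I$, integrating $(P_n\bar\xi_n)'$ over $\R_\pm$ and taking imaginary parts gives
\begin{equation}\label{eq:flux}
J:=\im(P\bar\xi)(0)=\lim_{n\to\infty}\int_{\R_\pm}2\sigma_n|U_n|\big(|\xi_n'|^2+|\xi_n|^2\big)\,dy .
\end{equation}
Suppose that $\sigma=0$. We use $\xi_n'=P_n/H_n$, $dy\ge dU_n/M$, and $\int_\R\sigma_n(u^2+\sigma_n^2)^{-1}du=\pi$. For every small $\delta>0$ these give
\begin{equation}\label{eq:absorb}
\liminf_{n\to\infty}\sigma_n\int_{|y-y_\pm|<\delta}|\xi_n'|^2\,dy\ge\frac{\pi|P(y_\pm)|^2}{4\beta^2M},
\qquad\text{and hence}\qquad
J\ge\frac{\pi|P(y_\pm)|^2}{2\beta M}.
\end{equation}
The next lemma bounds the flux from above.

\begin{lemma}[Flux between the critical points]\label{lem:inner}
Let $U\in\cU(m,M)$, $U(0)=0$ and $H=U^2-\beta^2$. Let $\xi$ solve $(H\xi')'=H\xi$ on $(y_-,y_+)$. Then $P=H\xi'$ has limits at $y_\pm$, and $\xi=0$ if both limits vanish. The function $J=\im(P\bar\xi)$ is constant, and
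\[
|J|\le\frac{|P(y_-)P(y_+)|}{\beta M\,\Gamma(\beta/M)} .
\]
\end{lemma}

\begin{proof}
Let $h=-H>0$, and define
\[
\mathcal Ig(y)=\int_{y_-}^y\frac1{h(z)}\int_{y_-}^zhg,\qquad\phi_-=\sum_{n\ge0}\mathcal I^n1 .
\]
The function $h$ is comparable to the distance to the endpoints. So the Volterra series converges on $[y_-,y_+)$, and $\phi_-$ is the solution with $\phi_-(y_-)=1$ and $(h\phi_-')(y_-)=0$. By Gronwall's inequality, $h\phi_-'$ has the finite limit $\gamma=\int_{y_-}^{y_+}h\phi_->0$ at $y_+$, where $\phi_-$ grows logarithmically. Let $\phi_+$ be the analogous solution starting from $y_+$.

The Wronskian $h(\phi_-'\phi_+-\phi_-\phi_+')$ is constant, and it equals $\gamma$ at $y_+$. Evaluating it at $y_-$ gives $(h\phi_+')(y_-)=-\gamma$. Write $\xi=d_-\phi_-+d_+\phi_+$. Then
\[
P(y_-)=\gamma d_+,\qquad P(y_+)=-\gamma d_-,\qquad J=-\gamma\im(d_-\bar d_+).
\]
It remains to bound $\gamma$ from below. In the variable $u=U/\beta$ we have $h=\beta^2(1-u^2)$ and $dy\ge\kappa\,du$, where $\kappa=\beta/M$. All integrands are positive, so each $\mathcal I^n1$ dominates its value for $U=My$. Thus $\phi_-\ge\phi_\kappa$, and
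\[
\gamma\ge\beta^2\kappa\int_{-1}^1(1-u^2)\phi_\kappa\,du=\beta^2\kappa^{-1}\Gamma(\kappa)=\beta M\,\Gamma(\kappa).\qedhere
\]
\end{proof}

For $U=My$ this proof gives the power series of $\Gamma$, whose first two terms show that $\Gamma(0.64)>2/\pi$. It also gives $\Gamma=2\phi_\kappa(0)\phi_\kappa'(0)$. Since $\phi_\kappa$ increases, $\phi_\kappa'(0)\le\frac23\kappa^2\phi_\kappa(0)$ and $\phi_\kappa(0)\le1+(\frac23\log2-\frac16)\kappa^2\phi_\kappa(0)$. Hence $\Gamma(0.6)<0.61<2/\pi$, and $0.6<\kappa_*<0.64$.

\subsection{Proof of Proposition \ref{prop:resolvent}}

\begin{proof}
\textbf{Step 1. Proof of (a).} By conjugation we may assume $\sigma>0$. If $\xi=G(A-c)^{-1}G^*g$, then $\mathcal A_c\xi=g$ and $\langle y\rangle\xi\in H^2$. Taking imaginary parts gives $\sigma\|\xi\|_{H^1}^2\le\|g\|\|\xi\|$. If (a) fails, we therefore obtain a sequence as in case (1) of Lemma \ref{lem:compact}, with $\|\xi_n\|=1$, $\sigma_n\to0$ and $\sigma_n\|\xi_n'\|^2\to0$. As in \eqref{eq:absorb},
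\[
\frac\pi M|P(0)|^2\le\liminf_{n\to\infty}\sigma_n\|\xi_n'\|^2=0 .
\]
Hence $\xi=0$, which contradicts $\|\xi\|=1$.

\textbf{Step 2. Proof of (b).} We claim that, on each half-line $I$ with endpoint $y_c$,
\begin{equation}\label{eq:halfline}
\|\xi\|_{L^2(I)}\lesssim\|\cL_c\xi\|_{L^2(I)}+|\xi(y_c)|,\qquad\xi\in X(I),
\end{equation}
uniformly for $U\in\cU(m,M)$ and bounded $\sigma>0$, with $\beta$ fixed. Otherwise Lemma \ref{lem:compact} yields a limit with $\|\xi\|_{L^2(I)}=1$ and $\xi(0)=0$, so that $J=0$. If the limiting $\sigma$ is positive, \eqref{eq:flux} gives $\xi=0$. If it is zero, \eqref{eq:absorb} gives $P=0$ on $\Sigma\cap I$, and again $\xi=0$. This proves the claim.

In particular $\|\xi_c\|\lesssim1$ for $\sigma\le2M$. By \eqref{eq:green}, $|w(y_c)|\lesssim|D(c)|^{-1}\|\cL_cw\|$ for $w\in X$. Now \eqref{eq:halfline} and Lemma \ref{lem:fredholm}(c) give (b).

\textbf{Step 3. Strong fields, near the real axis.} By (a), $\|\cB_c\|\le C_A/\beta$. Thus \eqref{eq:BS} gives $\mathsf R\le M^{-2}$ whenever $\beta\ge\beta_1:=2C_AM^2$. It remains to treat $\beta\in[\beta_0,\beta_1]$. We claim that there are $\sigma_0,C_0>0$, depending only on $m,M,\beta_0$, such that
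\begin{equation}\label{eq:strip}
\|w\|\le C_0\|\cL_cw\|\qquad\text{for }w\in X,\quad0<\sigma\le\sigma_0,\quad\beta\in[\beta_0,\beta_1].
\end{equation}
Otherwise Lemma \ref{lem:compact} on $\R$ yields a limit with $\sigma=0$ and $\|\xi\|=1$. By \eqref{eq:absorb} and Lemma \ref{lem:inner},
\[
0\le J\le\frac{|P(y_-)P(y_+)|}{\beta M\,\Gamma(\beta/M)}\le\frac{2}{\pi\Gamma(\beta/M)}\,J .
\]
Since $\Gamma(\beta/M)>2/\pi$, we get $J=0$. Then $P(y_\pm)=0$ and $\xi=0$, a contradiction.

\textbf{Step 4. Continuation in $\beta$.} Fix $U$, and suppose that $\mathsf R<\infty$ for some $\beta\in[\beta_0,\beta_1]$. Then $\cL_c^{-1}$ is bounded and holomorphic on $\Cp$. By \eqref{eq:strip} and the Phragm\'en--Lindel\"of principle, $\mathsf R\le C_0$. For $\sigma\ge\sigma_0$,
\[
\|\Lambda^2w\|\le\sigma_0^{-2}\|\cL_cw\|+2M\sigma_0^{-1}\|\Lambda^2w\|^{1/2}\|w\|^{1/2}.
\]
Hence $\|\Lambda^2w\|\le C_1\|\cL_cw\|$, with $C_1$ depending only on $\sigma_0,C_0,M$.

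Changing $\beta$ to $\beta'\in[\beta_0,\beta_1]$ adds $(\beta^2-\beta'^2)\Lambda^2$ to $\cL_c$. If $|\beta^2-\beta'^2|\le1/(2C_1)$, the new operator is therefore uniformly bounded below for $\sigma\ge\sigma_0$. By \eqref{eq:strip} it is also uniformly bounded below for $\sigma\le\sigma_0$. Since its index is zero, $\mathsf R<\infty$ at $\beta'$. Starting from $\beta_1$, finitely many steps cover $[\beta_0,\beta_1]$.
\end{proof}

\section{Stability and inviscid damping}\label{sec3}

In Sections \ref{sec3}--\ref{sec5}, implicit constants in the direct estimates depend only on $m$, $M$, a lower bound for $\beta$, and upper bounds for $\mathsf R$ and (when it is assumed finite) $\|U''\|_{L^\infty}$. Under \eqref{S} they are uniform in $k$ after the rescaling \eqref{eq:scaling}. Indeed, Proposition \ref{prop:resolvent}(b) applies to the finitely many $k\le\kappa_*M/\beta$, and part (c) applies to all other $k$.

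\subsection{The smoothing estimate}

\begin{proposition}[Smoothing estimate]\label{prop:smoothing}
Assume $\mathsf R<\infty$. If $(\partial_t+iL)\Theta=G^*\Phi$ on $[0,\tau]$, then, uniformly in $\tau$,
\begin{equation}\label{eq:smoothing}
\|\Theta\|_{L^\infty_t}+\|G\Theta\|_{L^2_t}\lesssim\|\Theta(0)\|+\|\Phi\|_{L^2_t}.
\end{equation}
Moreover, $\sup_{t\in\R}\|e^{-itL}\|\lesssim1$. The same estimates hold with $A$ in place of $L$, with no assumption on $\mathsf R$.
\end{proposition}

\begin{proof}
Kato's theorem \cite{Kato} states that, for self-adjoint $A$, a uniform bound on $G(A-c)^{-1}G^*$ for $c\notin\R$ implies $\|Ge^{-itA}g\|_{L^2_t}\lesssim\|g\|$. By duality, $\|\int e^{isA}G^*\Phi\,ds\|\lesssim\|\Phi\|_{L^2_t}$. Plancherel's theorem in $t$ and the same resolvent bound give $\|G\int_0^te^{-i(t-s)A}G^*\Phi\,ds\|_{L^2_t}\lesssim\|\Phi\|_{L^2_t}$. So Proposition \ref{prop:resolvent}(a) yields \eqref{eq:smoothing} for $A$, and hence for $A\mp\beta$.

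Extend $\Phi$ by zero. Let $\Theta^0$ solve the problem with the same data and source, but with $L$ replaced by $\diag(A-\beta,A+\beta)$. Put $f=\frac12(\Theta_+-\Theta_-)$ and $f^0=\frac12(\Theta^0_+-\Theta^0_-)$. Let $\widehat g(c)=\int_0^\infty e^{ict}g(t)\,dt$. For large $\sigma$, \eqref{eq:Theta} gives
\[
\widehat\Theta_\pm=\widehat\Theta^0_\pm-\beta^{-1}(A\mp\beta-c)^{-1}G^*WG\widehat f .
\]
Subtracting these two equations and using \eqref{eq:BS}, we obtain
\[
G\widehat f=(1-\cL_c^{-1}W)\,G\widehat{f^0}.
\]
The right side is an element of the Hardy space $H^2(\Cp;L^2)$ multiplied by a bounded holomorphic operator function. The Paley--Wiener theorem and the uniqueness of Laplace transforms give $\|Gf\|_{L^2_t}\le(1+M^2\mathsf R)\|Gf^0\|_{L^2_t}$. We now regard $\beta^{-1}T^2f=G^*(\beta^{-1}WGf)$ as part of the source and apply the estimate for $A\mp\beta$. This proves \eqref{eq:smoothing}.

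Since $L$ commutes with complex conjugation, $\|e^{itL}\|=\|e^{-itL}\|$. This gives the bound for negative times.
\end{proof}

We also need estimates for pure transport.

\begin{lemma}\label{lem:transport}
For $g\in L^2$, $\mu\in L^\infty(\R)$ and $1\le p\le2$,
\begin{equation}\label{eq:transport}
\|Ge^{-itL_0}g\|_{L^2_t}\lesssim\|g\|,\qquad\Big\|\int e^{isL_0}\mu G^*\Phi(s)\,ds\Big\|\lesssim\|\mu\|_{L^\infty}\|\Phi\|_{L^p_t},
\end{equation}
and $\|Ge^{-itL_0}g\|\to0$ as $t\to\infty$. If $(\partial_t+iL_0)w=\mu G^*\Phi$ and $w(0)=0$, then
\begin{equation}\label{eq:CK}
\|w\|_{L^\infty_t}+\|Gw\|_{L^2_t}\lesssim\|\mu\|_{L^\infty}\|\Phi\|_{L^{3/2}_t}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(Ge^{-itU}g)(y)=\int_{-\infty}^ye^{-(y-z)}e^{-itU(z)}g(z)\,dz$. Plancherel's theorem in $t$ gives
\[
\int_\R\|Ge^{-itU}g\|^2\,dt=\pi\int_\R\frac{|g|^2}{U'}\,dz .
\]
The integrand on the left is uniformly continuous in $t$, so it tends to zero. Since $\mu$ commutes with $L_0$, the second bound in \eqref{eq:transport} follows by duality for $p=2$. It is trivial for $p=1$, and the other cases follow by interpolation.

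Composing the two bounds, $\Phi\mapsto\int Ge^{-i(t-s)L_0}\mu G^*\Phi(s)\,ds$ maps $L^{3/2}_t$ to $L^2_t$. The Christ--Kiselev lemma \cite{CK} states that an integral operator bounded from $L^p_t$ to $L^r_t$, with $p<r$, remains bounded when its kernel is restricted to $s<t$. This gives \eqref{eq:CK}.
\end{proof}

\subsection{The higher-order estimate}

Assume that $U''\in L^\infty$. Let $a=1/U'$ and $Yg=(ag)'$, so that $[Y,U]=1$. Then $Y+it$ commutes with $\partial_t+iL_0$.

\begin{proposition}[Higher-order estimate]\label{prop:higher}
Assume $\mathsf R<\infty$ and $U''\in L^\infty$. Let $\Theta=e^{-itL}\Theta_0$ with $\Theta_0\in H^1$, and put $Z=(Y+it)\Theta$. Then, on $[0,\infty)$,
\begin{equation}\label{eq:higher}
\|Z\|_{L^\infty_t}+\|GZ\|_{L^2_t}+\|\langle t\rangle G\Theta\|_{L^\infty_t}+\|\langle t\rangle T\Theta\|_{L^2_t}\lesssim\|\Theta_0\|_{H^1},
\end{equation}
and $\|GZ(t)\|\to0$ as $t\to\infty$. The same holds with $A$ in place of $L$, with no assumption on $\mathsf R$.
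\end{proposition}

\begin{proof}
\textbf{Step 1. The commutator.} The operator $\cV$ is bounded on $H^1$, so $\Theta\in C(\R;H^1)$. Direct computation gives
\[
[Y,G]=(1-G)a'G,\qquad[Y,G^*]=(1-G^*)a'G^*,\qquad[Y,U']=aU'' .
\]
Thus $[Y,T]-a'T$ has the form $G^*K'G$ with $K'$ bounded. By the Leibniz rule, so does $[Y,T^2]-a'T^2$. Consequently, for some bounded $K_1$,
\begin{equation}\label{eq:Z}
(\partial_t+iL)Z=-i[Y,\cV]\Theta=-ia'G^*KG\Theta-iG^*K_1G\Theta .
\end{equation}
From $G\partial=1-G$ we also obtain
\begin{equation}\label{eq:tG}
itG\Theta=G(Z+a\Theta)-a\Theta,\qquad itT\Theta=G^*U'G(Z+a\Theta)-G^*\Theta .
\end{equation}
Since $Ga=aG-Ga'G$, we have $\|G(a\Theta)\|\lesssim\|G\Theta\|$.

\textbf{Step 2. Closing the estimate.} Work on $[0,\tau]$, and let $N=\|Z\|_{L^\infty_t}+\|GZ\|_{L^2_t}<\infty$. Let $Z_1$ solve $(\partial_t+iL_0)Z_1=-ia'G^*KG\Theta$ with $Z_1(0)=0$. Then
\[
(\partial_t+iL)(Z-Z_1)=-iG^*(K_1G\Theta+KGZ_1).
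\]
We apply \eqref{eq:CK} to $Z_1$, and \eqref{eq:smoothing} to $Z-Z_1$ and to $\Theta$. This gives
\[
N\lesssim\|\Theta_0\|_{H^1}+\|G\Theta\|_{L^{3/2}_t}.
\]
By \eqref{eq:tG}, $\|G\Theta(t)\|\lesssim\min\{\|\Theta_0\|,\ t^{-1}(N+\|\Theta_0\|)\}$. So, for every $\tau_0\ge1$,
\[
\|G\Theta\|_{L^{3/2}_t}\lesssim\tau_0^{2/3}\|\Theta_0\|+\tau_0^{-1/3}N .
\]
Choosing $\tau_0$ large gives $N\lesssim\|\Theta_0\|_{H^1}$, uniformly in $\tau$. The other bounds in \eqref{eq:higher} follow from \eqref{eq:tG}.

By \eqref{eq:Z}, we now have $(\partial_t+iL_0)Z=G^*\Phi_1+a'G^*\Phi_2$ with $\Phi_1,\Phi_2\in L^2_t$. By Lemma \ref{lem:transport}, $e^{itL_0}Z$ converges in $L^2$, and hence $\|GZ(t)\|\to0$. For $A=U+T$ the proof is the same, with the terms containing $T^2$ omitted.
\end{proof}

\subsection{Necessity of the spectral condition}

For $w\in X$, put $f=(1+\partial)w$ and $\Theta_\pm=\beta^{-1}(A-c)f\pm f$. By \eqref{eq:algebra},
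\begin{equation}\label{eq:lift}
(L-c)\Theta=\beta^{-1}\big(G^*\cL_cw,\ G^*\cL_cw\big).
\end{equation}
In particular, the solution with $\Theta_\pm(0)=\beta^{-1}G^*g$, where $g\in L^2$, satisfies
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{ict}\varphi(t)\,dt=-i\cL_c^{-1}g\qquad\text{for large }\sigma .
\end{equation}

\begin{proposition}\label{prop:necessity}
If $\sup_{t\ge0}\|e^{-itL}\|<\infty$, then $\inf_{\Cp}|D|>0$.
\end{proposition}

\begin{proof}
The hypothesis gives $\|(L-c)^{-1}\|\lesssim\sigma^{-1}$. By \eqref{eq:lift}, $\sigma\|w\|_{H^1}\lesssim\|\cL_cw\|_{H^{-1}}$ for $w\in X$. So $\cL_c$ is invertible for all $c\in\Cp$.

Let $\sigma\le2M$ and $g\in C_c^\infty(y_c,\infty)$, and put $w=\cL_c^{-1}g'$. Then $\sigma\|w\|_{H^1}\lesssim\|g\|$. By Lemma \ref{lem:fredholm}, $w=w(y_c)\xi_c$ on $(-\infty,y_c)$, and $\int g\xi_c'=(\sigma^2+\beta^2)D(c)w(y_c)$. Taking the supremum over $\|g\|=1$, we find
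\begin{equation}\label{eq:product}
\sigma\,\|\xi_c'\|_{L^2(-\infty,y_c)}\|\xi_c'\|_{L^2(y_c,\infty)}\lesssim|D(c)| .
\end{equation}

Suppose that $D(c_n)\to0$. By Lemma \ref{lem:fredholm}(c), $\sigma_n\le2M$ for large $n$. By \eqref{eq:halfline}, $\xi_{c_n}$ is bounded in $L^2$. Since $\xi_{c_n}(y_{c_n})=1$, both norms in \eqref{eq:product} are bounded below, so $\sigma_n\to0$. After translating, we apply Lemma \ref{lem:compact} on both half-lines. The limit has $\xi(0)=1$, and $P$ is continuous at $0$ because $D(c_n)\to0$. Thus $\xi$ solves the equation on $(y_-,y_+)$.

By \eqref{eq:product} and the first bound in \eqref{eq:absorb}, $P(y_-)P(y_+)=0$. Lemma \ref{lem:inner} gives $J=0$, and then \eqref{eq:absorb} gives $P(y_-)=P(y_+)=0$. Hence $\xi=0$ on $(y_-,y_+)$, which contradicts $\xi(0)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability} and Theorem \ref{thm:threshold}(a)}

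\begin{proof}
\textbf{Step 1. The energy bound.} Under \eqref{S}, Proposition \ref{prop:smoothing} and \eqref{eq:equiv} bound the evolution of each mode in both time directions, uniformly in $k$. Summing over $k$ gives \eqref{eq:energy}, and hence (ii). If $\beta>\kappa_*M$, only Proposition \ref{prop:resolvent}(c) is needed, with $\beta_0=\beta$. This proves Theorem \ref{thm:threshold}(a). Conversely, (ii) implies (i) by the uniform boundedness principle and Proposition \ref{prop:necessity}.

\textbf{Step 2. The time rates.} Assume (i) and $U''\in L^\infty$. By the definition of $Z$,
\begin{equation}\label{eq:dTheta}
\partial\Theta+itU'\Theta=U'(Z-a'\Theta).
\end{equation}
So \eqref{eq:higher} gives $\|G\Theta\|\lesssim\langle t\rangle^{-1}\|\Theta_0\|_{H^1}$ and $\|\Theta\|_{H^1}\lesssim\langle t\rangle\|\Theta_0\|_{H^1}$. When we undo \eqref{eq:scaling}, the vorticity and current gain a factor $k$, and $\|\Theta_0\|_{H^1}$ becomes comparable to $k^{-1}\|(\omega_\ini,j_\ini)_k\|$. By \eqref{eq:equiv}, summing over $k$ gives the upper bounds in (iii).

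For the lower bounds we argue as in \cite{Li}. Integration by parts gives $\|(v,b)\|_{L^2}^2\le\|(v_2,b_2)\|_{L^2}\|(\omega,j)\|_{L^2}$. With \eqref{eq:energy} and the upper bounds, this proves the second and third lower bounds. The first follows for large $t$ from \eqref{eq:energy} and the decay of $(v_2,b_2)$. On a bounded time interval it follows by continuity, because $v_1=b_1=0$ would force $v=b=0$.

\textbf{Step 3. The rates imply \eqref{S}.} Assume (iii), and fix a mode, rescaled to $k=1$. A zero of $D$ would give a growing mode with $H^1$ data, so $\cL_c^{-1}$ is holomorphic on $\Cp$. The uniform boundedness principle gives $\|Ge^{-itL}G^*\|\le C\langle t\rangle^{-1}$. By \eqref{eq:laplace}, analytic continuation and \eqref{eq:BS},
\[
\|\cL_c^{-1}\|+\|(1+W\cB_c)^{-1}\|\le C\log(2+\sigma^{-1}).
\]
Proposition \ref{prop:higher}, applied to $A$, gives $\|\langle t\rangle Te^{-itA}G^*g\|_{L^2_t}\lesssim\|g\|$. Since $|e^{ict}-e^{ic't}|\le\min(2,t|c-c'|)$, the Cauchy--Schwarz inequality shows that $T(A-c)^{-1}G^*$ is uniformly $\frac12$-H\"older continuous on $\Cp$. Because $WG=U'GT$, the same is true of $W\cB_c$.

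Fix $\sigma_0$ with $\sigma_0^{1/2}\log(2+\sigma_0^{-1})$ small. A Neumann series based at $\re c+i\sigma_0$ bounds $(1+W\cB_c)^{-1}$ uniformly for $0<\sigma\le\sigma_0$. Hence $\mathsf R<\infty$, and Propositions \ref{prop:smoothing} and \ref{prop:necessity} give $\inf_{\Cp}|D|>0$.
\end{proof}

\section{Scattering and leading asymptotics}\label{sec4}

\subsection{Preparatory estimates}

Assume $\mathsf R<\infty$, and let $\Theta=e^{-itL}\Theta_0$ with $\Theta_0\in L^2$. By \eqref{eq:smoothing} and \eqref{eq:transport}, the limit $\Theta_\infty=\lim_{t\to\infty}e^{itL_0}\Theta(t)$ exists, and
\begin{equation}\label{eq:tail}
\Theta_\infty-e^{itL_0}\Theta(t)=-i\int_t^\infty e^{isL_0}\cV\Theta(s)\,ds .
\end{equation}
To return to the physical variables, put
\[
w_\pm=(1+\partial)(\psi\pm\varphi)=\Theta_\pm-\beta^{-1}Bf .
\]
Then $F_\pm=-e^{it(U\mp\beta)}\Lambda Gw_\pm$. The unitary operator $\Lambda G$ has symbol $(1-i\eta)/\langle\eta\rangle$, which equals $i+O(\langle\eta\rangle^{-1})$ for $\eta<0$. Let $\Pi$ be the Fourier projection onto $\eta>0$. By \eqref{eq:basic},
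\begin{equation}\label{eq:FTheta}
\|F_\pm+ie^{it(U\mp\beta)}\Theta_\pm\|\lesssim\|G\Theta\|+\|\Pi\Theta\| .
\end{equation}

\begin{lemma}\label{lem:positive}
Let $\rho$ be Lipschitz with $m\le\rho\le M$. For $w\in H^1$ and $t>0$,
\[
m\|\Pi w\|\le t^{-1}\|w'+it\rho w\|+C\|\rho\|_{W^{1,\infty}}\|Gw\| .
\]
\end{lemma}

\begin{proof}
We have
\[
\langle-it^{-1}w'+\rho w,\Pi w\rangle=t^{-1}\langle-i\partial\Pi w,\Pi w\rangle+\langle\rho\Pi w,\Pi w\rangle+\langle[\Pi,\rho]w,\Pi w\rangle .
\]
The first term on the right is nonnegative, and the second is at least $m\|\Pi w\|^2$. Calder\'on's commutator theorem \cite{Cal} gives $\|[\Pi,\rho]\partial\|\le C\|\rho'\|_{L^\infty}$. Writing $w=(1+\partial)Gw$, we get $\|[\Pi,\rho]w\|\le C\|\rho\|_{W^{1,\infty}}\|Gw\|$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scattering}}

\begin{proof}
Consider one rescaled mode, put $\mathcal E=\|\Theta_0\|_{H^1}$, and let $t\ge1$. The bound for $t\le1$ follows from \eqref{eq:energy}.

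\textbf{Step 1. Strong scattering.} We estimate the two parts of $\cV$ in \eqref{eq:tail}. Since $T^2\Theta=G^*(U'GT\Theta)$, \eqref{eq:transport} and \eqref{eq:higher} bound the part containing $T^2$ by
\[
C\|T\Theta\|_{L^2(t,\infty)}\lesssim t^{-1}\mathcal E .
\]
For the part containing $T$ we insert the second identity in \eqref{eq:tG}. By \eqref{eq:transport}, this part is bounded by
\[
C\|s^{-1}G(Z+a\Theta)\|_{L^2(t,\infty)}+\int_t^\infty s^{-1}\|G\Theta(s)\|\,ds\lesssim t^{-1}\mathcal E .
\]
Thus $\|e^{itL_0}\Theta(t)-\Theta_\infty\|\lesssim t^{-1}\mathcal E$. Also $Y(e^{itL_0}\Theta)=e^{itL_0}Z$ is bounded in $L^2$, so $\|\Theta_\infty\|_{H^1}\lesssim\mathcal E$.

By \eqref{eq:dTheta} and Lemma \ref{lem:positive} with $\rho=U'$, we have $\|\Pi\Theta\|\lesssim t^{-1}\mathcal E$. Hence \eqref{eq:FTheta} gives
\[
\|F_\pm(t)-F_{\pm,\infty}\|\lesssim t^{-1}\mathcal E,\qquad F_{\pm,\infty}:=-i\Theta_{\pm,\infty}.
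\]
In particular, $\Theta_\pm=ie^{-it(U\mp\beta)}F_{\pm,\infty}+O(t^{-1}\mathcal E)$ in $L^2$.

\textbf{Step 2. Horizontal components, vorticity and current.} Using \eqref{eq:basic}, \eqref{eq:dTheta} and $\|Bf\|_{H^1}\lesssim\|f\|$, we obtain
\begin{align*}
v_1\pm b_1&=-(1-G)w_\pm=-\Theta_\pm+O(t^{-1}\mathcal E),\\
\omega\pm j&=-(1-\partial)w_\pm=-itU'\Theta_\pm+O(\mathcal E).
\end{align*}
With Step 1, these give the first and third expansions.

\textbf{Step 3. Vertical components.} We have $v_2\pm b_2=iGw_\pm$ and $\|GBf\|=\|G\partial Tf\|\le\|Tf\|$. Both identities in \eqref{eq:tG} then give
\[
\|t(v_2\pm b_2)+a\Theta_\pm\|\lesssim\|GZ\|+\|G\Theta\| .
\]
By Proposition \ref{prop:higher}, the right side is $O(\mathcal E)$ and tends to zero. This gives the second expansion.

Finally we undo the rescaling and sum over $k$, as in the proof of Theorem \ref{thm:stability}. For the $o(t^{-1})$ remainder we use dominated convergence. Conjugation accounts for the factor $\sgn(k)$.
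\end{proof}

\section{Asymptotic completeness}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm:completeness}]
All bounds are uniform in $k$, so it suffices to treat one rescaled mode. Here $U$ is only Lipschitz.

\textbf{Step 1. Existence of the limits and two-sided bounds.} We know that $\Theta(t)-e^{-itL_0}\Theta_\infty\to0$ in $L^2$. By Lemma \ref{lem:transport}, $\|G\Theta(t)\|\to0$, which is the decay of the vertical components.

For $g\in C_c^\infty$, apply Lemma \ref{lem:positive} to $w=e^{-itU}g$. This gives
\[
m\limsup_{t\to\infty}\|\Pi e^{-itU}g\|\le\|(\rho-U')g\| .
\]
Taking for $\rho$ mollifications of $U'$, we see that the left side is zero. By density the same holds for all $g\in L^2$, so $\|\Pi\Theta(t)\|\to0$. Now \eqref{eq:FTheta} gives $F_\pm(t)\to-i\Theta_{\pm,\infty}$. Since $e^{-itL}$ is bounded in both time directions, $\|\Theta_\infty\|\approx\|\Theta_0\|$.

\textbf{Step 2. Surjectivity.} Given $g\in L^2\times L^2$, let $u(t)=e^{itL}e^{-itL_0}g$. For $t_1<t_2$,
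\[
u(t_2)-u(t_1)=ie^{it_2L}\int_{t_1}^{t_2}e^{-i(t_2-s)L}G^*KGe^{-isL_0}g\,ds .
\]
By Proposition \ref{prop:smoothing}, the norm of this difference is at most $C\|Ge^{-isL_0}g\|_{L^2(t_1,\infty)}$. By \eqref{eq:transport}, this tends to zero as $t_1\to\infty$. So $u(t)$ converges to some $\Theta_0$, and
\[
\|e^{-itL}\Theta_0-e^{-itL_0}g\|\lesssim\|\Theta_0-u(t)\|\to0 .
\]
The solution with data $\Theta_0$ therefore has $\Theta_\infty=g$.
\end{proof}

\section{Sharpness of the threshold and the classical spectral condition}\label{sec6}

\subsection{Proof of Theorem \ref{thm:threshold}(b) and (c)}

\begin{proof}
Put $\kappa=\beta/M$, $\phi=\phi_\kappa$ and $\Gamma=\Gamma(\kappa)$.

\textbf{Step 1. No growing modes at the threshold.} Let $\kappa=\kappa_*$. The modes $k\ge2$ are covered by Proposition \ref{prop:resolvent}(c). For $k=1$, fix $c_0\in\Cp$. By Lemma \ref{lem:fredholm} and the analytic Fredholm theorem, $\cL_c$ is invertible on some small circle around $c_0$. For $\beta'>\beta$ close to $\beta$, the corresponding inverses $L^2\to X$ are then uniformly bounded on this circle. They are holomorphic inside it by Proposition \ref{prop:resolvent}(c), so they are uniformly bounded at $c_0$. Letting $\beta'\downarrow\beta$ shows that $\cL_{c_0}$ is injective.

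\textbf{Step 2. Choice of the profile.} From now on $m<M$ and $k=1$. Let $\alpha(u)$ be smooth and even, with $1\le\alpha\le M/m$, and with $\alpha=1$ near $[-1,1]$ and for large $|u|$. Define $U$ by
\[
U=\beta u,\qquad y=\kappa\int_0^u\alpha .
\]
Then $U$ is smooth and odd, and $U'=M/\alpha\in[m,M]$. With $z=c/\beta$, equation \eqref{eq:mode} becomes
\begin{equation}\label{eq:usystem}
\xi_u=\frac{\alpha Q}{(u-z)^2-1},\qquad Q_u=\kappa^2\alpha\big((u-z)^2-1\big)\xi .
\end{equation}
On a half-line $u\le-R$ with $R$ large, the estimate in Lemma \ref{lem:fredholm}(c) applies for all $z$ near $0$. It provides a solution that decays at $-\infty$ and depends holomorphically on $z$ near $0$.

Let $z=0$, and put $s=\frac12\log\big|\frac{u-1}{u+1}\big|$. On $u<-1$ we have $u=-\coth s$. For the decaying solution, $\xi Q$ increases from zero, so we may take $\xi$ and $Q$ positive and increasing. The ratio $r=\xi/Q$ then satisfies
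\begin{equation}\label{eq:riccati}
\frac{dr}{ds}=\alpha\Big(1-\frac{\kappa^2r^2}{\sinh^4s}\Big),\qquad0<r(s)\le\int_0^s\alpha\,ds' .
\end{equation}
The upper bound comes from integrating the first equation in \eqref{eq:usystem}. Hence $\nu(\alpha)=\lim_{s\to\infty}(r-s)$ exists.

On $-1<u\le0$ we have $u=-\tanh s$. The ratio $\widetilde r$ associated with the solution $\phi(-u)$ is positive and satisfies
\[
\frac{d\widetilde r}{ds}=1-\frac{\kappa^2\widetilde r^{\,2}}{\cosh^4s},\qquad\widetilde r(0)>0 .
\]
Let $\nu_0=\lim_{s\to\infty}(\widetilde r-s)$. If $\alpha\equiv1$, then $r<\widetilde r$ for small $s$, and the graphs cannot meet because $\sinh s<\cosh s$. Thus $\nu(1)\le\nu_0$.

Now take $\alpha=1+\lambda\chi(s)$ on $u<-1$, where $\chi\in C_c^\infty(1,\infty)$, $0\le\chi\le1$, and $0\le\lambda\le M/m-1$. By \eqref{eq:riccati},
\[
\nu(\alpha)\ge\lambda\int\chi\,ds-C ,
\]
with $C$ independent of $\chi$ and $\lambda$. Fix $\chi$ with $\int\chi\,ds$ large. Since $\nu$ is continuous in $\lambda$, some $\lambda$ gives $\nu(\alpha)=\nu_0$. We fix this profile.

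\textbf{Step 3. The dispersion function on the imaginary axis.} Near $u=-1$ the equation for $z=0$ is \eqref{eq:spheroidal}. By the Frobenius method, a solution on either side of $-1$ with $Q(-1)=1$ has the form $s\phi+\zeta$. Here $\zeta$ is holomorphic at $-1$ and is determined by $\zeta(-1)=\lim(\xi/Q-s)$. Because $\nu(\alpha)=\nu_0$, the normalized decaying solution on $u<-1$ and the solution $\phi(-u)/\Gamma$ on $u>-1$ have the same $\zeta$.

Where $\alpha=1$, system \eqref{eq:usystem} depends only on $u-z$. For $\im z>0$ the point $u-z$ passes below $-1$, and along such a path $s$ continues to $s-i\pi/2$. So, on compact subsets of $(-1,1)$, the decaying solution for $\im z>0$ extends holomorphically to $z$ near $0$. At $z=0$ it equals
\[
\frac{\phi(-u)}{\Gamma}-\frac{i\pi}{2}\phi(u).
\]
Since $U$ is odd, $\xi_{i\sigma}(-y)=\overline{\xi_{i\sigma}(y)}$. Hence $D(i\sigma)=2\re\xi_{i\sigma}'(0-)$ is real and continuous for $\sigma>0$. With $\theta=\pi\Gamma/2$, we obtain
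\begin{equation}\label{eq:D0}
D(i\sigma)=\frac{2\phi'(0)}{\kappa\phi(0)}\,\frac{\theta^2-1}{\theta^2+1}+O(\sigma),\qquad\sigma\downarrow0 .
\end{equation}
If $\kappa<\kappa_*$, then $\theta<1$, and $D(i\sigma)<0$ for small $\sigma$. On the other hand, $D(i\sigma)\ge1$ for $\sigma\ge2M$. So $D$ has a zero in $\Cp$, which proves (c).

\textbf{Step 4. Algebraic growth.} If $\kappa=\kappa_*$, then $0<|D(i\sigma)|\lesssim\sigma$ for small $\sigma$, by Step 1 and \eqref{eq:D0}. By Step 3, $\xi_{i\sigma}$ converges locally uniformly on $(y_-,y_+)$ to a function $\xi_0$ with $\xi_0(0)=1$, and the limiting value $P(y_-)$ is nonzero. So \eqref{eq:absorb} gives $\|\xi_{i\sigma}'\|_{L^2(\R_-)}\gtrsim\sigma^{-1/2}$.

Choose $g\in C_c^\infty(0,y_+)$ with $\int g\xi_0\ne0$, and put $w=\cL_{i\sigma}^{-1}g$. By \eqref{eq:green}, $|w(0)|\gtrsim\sigma^{-1}$. Since $w=w(0)\xi_{i\sigma}$ on $\R_-$,
\[
\|\cL_{i\sigma}^{-1}g\|_{H^1}\gtrsim\sigma^{-3/2}.
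\]
The solution in \eqref{eq:laplace} has data $\psi(0)=\beta^{-1}\Lambda^{-2}g\in H^\infty$ and $\varphi(0)=0$. Suppose that $\|b(t)\|=\|\varphi(t)\|_{H^1}=o(t^{1/2})$. Then \eqref{eq:laplace} extends to all of $\Cp$ and gives $\|\cL_{i\sigma}^{-1}g\|_{H^1}=o(\sigma^{-3/2})$. This contradiction proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:classical}}

\begin{proof}
Only finitely many $k$ enter \eqref{S}, so by rescaling we may take $k=1$.

\textbf{Step 1. Continuity.} Let $U_n\in\cU(m,M)$ satisfy $U_n(0)=0$, with $\|U_n''\|_{L^\infty}$ bounded and $U_n\to U$ locally uniformly. Let $0<\sigma_n\to\sigma<\infty$. We claim that the values $D(i\sigma_n)$ for the profiles $U_n$ converge to a limit that depends only on $U$ and $\sigma$.

By \eqref{eq:halfline} and Lemma \ref{lem:compact}, it suffices to show that $U$ and $\sigma$ determine the limit $\xi$ of $\xi_{i\sigma_n}$ on each half-line. We treat $\R_-$. For $\sigma>0$ this is Lemma \ref{lem:fredholm}(a). For $\sigma=0$, the functions $P_n/U_n'$ are bounded in $C^{1/2}$. Integrating $\xi_n'=P_n/H_n$ in the variable $U_n$ and using the Plemelj formula, we get
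\[
\xi\big(U^{-1}(-\beta+\delta)\big)-\xi\big(U^{-1}(-\beta-\delta)\big)=-\frac{i\pi P(y_-)}{2\beta U'(y_-)}+O(\delta^{1/2}).
\]
The difference of two limits satisfies this relation as well, and it vanishes at $0$. For this difference, $\im(P\bar\xi)$ is constant on each side of $y_-$, and both constants are zero. By the relation above, the jump of $\im(P\bar\xi)$ at $y_-$ is $\pi|P(y_-)|^2/(2\beta U'(y_-))$. Thus $P(y_-)=0$, and the difference vanishes by the last argument in the proof of Lemma \ref{lem:compact}.

Applying the claim to translates of a fixed profile gives the continuous extension of $D$.

\textbf{Step 2. Affine limits.} For $U=\lambda y$, the operator $\cV$ is a matrix Fourier multiplier of size $O(\langle\eta\rangle^{-2})$, and $e^{-itL_0}$ translates $\eta$ at constant speed. Gronwall's inequality shows that $e^{-itL}$ is uniformly bounded. By Proposition \ref{prop:necessity}, $\inf_{\Cp}|D|>0$ for affine profiles.

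Suppose that $D(c_n)\to0$ along profiles with bounded second derivatives. Then $\sigma_n\le2M$ for large $n$. By Step 1, no subsequence of the translated profiles can converge to an affine one. If $\|U_n''\|_{L^\infty}\to0$, some subsequence does so, and this proves the last assertion of the proposition. Some subsequence also does so if the profile is fixed, $U'$ has limits at $\pm\infty$, and $\re c_n$ is unbounded. For such a profile, therefore, $c_n$ is bounded and accumulates at a zero of the extension of $D$. Conversely, any zero of the extension gives $\inf_{\Cp}|D|=0$.
\end{proof}

\end{document}
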